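\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\diff}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Super tau-covers of principal hierarchies via odd constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu, Wang and Zhang that the principal hierarchy of an arbitrary Frobenius manifold has a super tau-cover with Virasoro symmetries. We realize the odd flows as combinations of even flows with odd constant coefficients, and read off all the commutation relations from one formula. We also show that the constant in the odd part of the Virasoro operators, which is free for $m\ge0$, has to vanish when $m=-1$ is included.
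\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Frobenius manifold describes the genus zero part of a 2D topological field theory. It carries a bihamiltonian integrable hierarchy of hydrodynamic type, the principal hierarchy \cite{D,DZ2}, and Dubrovin and Zhang \cite{DZ1} found an action of half of the Virasoro algebra on the tau-cover of this hierarchy. To compare this action with the bihamiltonian structure, Liu, Wang and Zhang \cite{LWZ} added odd unknowns and odd flows $\pa/\pa\tau_m$ to the tau-cover. The first two odd flows are the two Hamiltonian structures, and the others stand for the nonlocal ones. Their main result \cite[Theorems 3.5, 4.3, 4.6]{LWZ} is that, for every Frobenius manifold, the flows of this \emph{super tau-cover} commute and the Virasoro symmetries extend to it. It is the starting point of their work on the Virasoro symmetries of deformed hierarchies \cite{LWZ2} and on the polynomiality of the bihamiltonian structure of the Dubrovin--Zhang hierarchy \cite{LWZ3}.

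The proof in \cite{LWZ} is a sequence of verifications. A long calculation shows that the odd flows respect the relations among the odd variables. Several inductions give the commutativity and the evolution of the odd two-point functions. The Virasoro statement is reduced, with the help of \cite{DZ1}, to an identity that is treated separately for $m=-1,0,1,2$, and the details of the last case are omitted. The shift operators of \cite{LWZ2} (see also \cite{LWaZ}) later organized such calculations for the odd flows and carried them over to deformations of semisimple bihamiltonian structures.

The aim of this paper is to replace these verifications by one observation: \emph{each odd flow is a combination, with odd constant coefficients, of the flows of the principal hierarchy and of the constant shifts of the one-point functions}. The coefficients of $\pa/\pa\tau_k$ form a series $\zeta_k(z)$, and the bihamiltonian recursion becomes $\zeta_{k+1}=\Lambda\zeta_k$ for a first order operator $\Lambda$ with $[z,\Lambda]=1$. Nothing is lost in this substitution, because multiplication by $v_x$ is generically invertible. The Virasoro symmetries come from the operators $\ell_m=\Lambda^{m+1}z$, and the relation $[\ell_m,\Lambda^k]=k\Lambda^{k+m}$ accounts for their odd part. One commutator formula then covers all pairs of flows. We assume neither semisimplicity nor non-resonance, and we use only the defining equations of the deformed flat coordinates. In particular, the commutativity of the principal hierarchy and the existence of its even Virasoro symmetries are proved along the way.

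The even part of our formalism is known. The symplectic loop space, and the expression of the Virasoro operators as alternating products of two skew operators, are due to Givental \cite{G1,G2}, whose variable $z$ is our $1/z$. He used them in \cite{G2} for a short proof of the genus zero Virasoro constraints. The idea of generating the Virasoro symmetries by the recursion operator is in \cite[Sec.\,4]{DZ1}. What we add is the faithful realization of the odd variables by constants and the resulting uniform proof.

One point of the original statement needs a correction. The odd part of the Virasoro operators is $\sum_{k\ge0}(k+c_0)\tau_k\,\pa/\pa\tau_{k+m}$, and \cite{LWZ} allows any $c_0\in\mathbb C$ and any $m\ge-1$, although there is no time $\tau_{-1}$. We prove the theorem for all $c_0$ when $m\ge0$, and for all $m\ge-1$ when $c_0=0$. In the remaining case, with the undefined term left out, we show that it is false.

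Sec.\,\ref{sec2} fixes the notation and defines the algebras of super variables. In Sec.\,\ref{sec3} we realize these variables by odd constants and derive the commutator formula. The main theorems are stated and proved in Sec.\,\ref{sec4}, and Sec.\,\ref{sec5} contains closing comments.

\section{Frobenius manifolds and super variables}\label{sec2}

This section collects the definitions of \cite{D,DZ1,LWZ} in vector notation.

Let $M$ be an $n$-dimensional Frobenius manifold. We work on a connected domain of flat coordinates $v^1,\dots,v^n$, with ring of holomorphic functions $\cO$, and identify the tangent spaces with $V=\mathbb C^n$ by the basis $e_\al=\pa/\pa v^\al$. We write $\langle a,b\rangle$ for the flat metric $\eta$, $a\cdot b$ for the product, $c^\ga_{\al\be}$ for its structure constants, $e=e_1$ for the unit and $E$ for the Euler vector field. Repeated upper and lower Greek indices are summed, and are moved by $\eta$. The product is extended to vectors with coefficients in a supercommutative $\cO$-algebra, so that $a\cdot b=-b\cdot a$ for odd $a,b$.

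The monodromy data at $z=0$ are a matrix $\mu=\operatorname{diag}(\mu_1,\dots,\mu_n)$ and finitely many matrices $R_1,R_2,\dots$ with
\[
\mu^*=-\mu,\qquad [\mu,R_r]=rR_r,\qquad R_r^*=(-1)^{r+1}R_r ,
\]
where $*$ is the adjoint for $\eta$. Put $R(z)=\sum_r R_rz^r$ and $A=\frac12+\mu$. The Hamiltonian densities $h_{\al,p}$, $p\ge0$, are the coefficients of the deformed flat coordinates \cite{D,DZ2}. They satisfy $h_{\al,0}=\eta_{\al\be}v^\be$ and $\pa_1h_{\al,p+1}=h_{\al,p}$, and we put $h_{\al,p}=0$ for $p<0$. Define the matrix series $\Theta=1+O(z)$ by $\Theta(z)e_\al=\sum_p\nabla h_{\al,p}\,z^p$. The recursion, normalization and quasi-homogeneity conditions for the $h_{\al,p}$ are
\begin{equation}\label{theta}
d\Theta=z\,dv\cdot\Theta,\qquad \Theta(-z)^*\Theta(z)=1,\qquad
zE\cdot\Theta=z\pa_z\Theta+\Theta\mu-\mu\Theta+\Theta R(z).
\end{equation}
The two-point functions are defined by
\[
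(z_1+z_2)\sum_{p,q\ge0}\Omega_{\al,p;\be,q}\,z_1^pz_2^q=\langle\Theta(z_1)e_\al,\Theta(z_2)e_\be\rangle-\eta_{\al\be}.
\]
They are symmetric in the two pairs of indices, and comparing coefficients gives
\begin{equation}\label{omega}
\Omega_{\al,p;\be,q}=\sum_{j=0}^p(-1)^j\langle\nabla h_{\al,p-j},\nabla h_{\be,q+1+j}\rangle,\qquad
\Omega_{\al,p;1,0}=\Omega_{1,0;\al,p}=h_{\al,p}.
\end{equation}

Now take odd variables $\si_{\al,k}$, $k\ge0$, and put $\si_k=\eta^{\al\be}\si_{\be,k}e_\al$. The derivative in $x$ is written as $\pa$ or as a prime. The second Hamiltonian structure has the coefficients $g^{\al\be}=E^\ga c_\ga^{\al\be}$ and $\Gamma^{\al\be}_\ga=(\frac12-\mu_\be)c^{\al\be}_\ga$. Since $\mu^*=-\mu$, the bihamiltonian recursion
$\eta^{\al\be}\si'_{\be,k+1}=g^{\al\be}\si'_{\be,k}+\Gamma^{\al\be}_\ga(v^\ga)'\si_{\be,k}$
reads
\begin{equation}\label{rec}
\si_{k+1}'=E\cdot\si_k'+v'\cdot A\si_k .
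\end{equation}
The tau-cover also involves even variables $f_{\al,p}$ and odd variables $\Phi^k_{\al,p}$, $k,p\ge0$, where $\Phi^k_{\al,0}=\si_{\al,k}$. They are subject to
\begin{equation}\label{prim}
f_{\al,p}'=h_{\al,p},\qquad (\Phi^k_{\al,p})'=\langle\nabla h_{\al,p},\si_k'\rangle .
\end{equation}
Finally, the recursion for the $\Phi^k_{\al,p}$ in \cite[proof of Lemma 4.1]{LWZ} is the vanishing of
\begin{equation}\label{rho}
\rho^k_{\al,p}=\Phi^{k+1}_{\al,p-1}-\Big(p-\frac12+\mu_\al\Big)\Phi^k_{\al,p}-\sum_{r=1}^p(R_r)^\ga_\al\Phi^k_{\ga,p-r}-\langle\nabla h_{\al,p},A\si_k\rangle,\qquad p\ge1 .
\end{equation}

\begin{Def}
Let $\hat\cA$ be the algebra of differential polynomials over $\cO$ in $v$ and the $\si_k$, modulo the differential ideal of the relations \eqref{rec}. Let $\cA$ be defined in the same way from $v,f_{\al,p},\Phi^k_{\al,p}$ and the relations \eqref{rec}, \eqref{prim}. Let $\cB$ be the quotient of $\cA$ by the differential ideal of the $\rho^k_{\al,p}$.
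\end{Def}

The super extension of the principal hierarchy lives on $\hat\cA$, and the super tau-cover lives on $\cB$. In \cite{LWZ} the equation $\rho^k_{\al,p}=0$ is solved for $\Phi^k_{\al,p}$. This is impossible in the resonant case $p-\frac12+\mu_\al=0$, where the equation remains as a relation among the other variables. For $\mathbb{CP}^1$ it is the relation $\si_{1,k+1}=v\si_{1,k}+2\si_{2,k}$ imposed in \cite[Example 4.1]{LWZ}. We shall solve for $\Phi^{k+1}_{\al,p-1}$ instead, which is always possible.

\section{Odd constants and flows on the loop space}\label{sec3}

In this section we embed $\hat\cA$, $\cA$ and $\cB$ into algebras in which the odd variables are linear forms in constants, and we compute the commutator of two flows there.

Write $[w]_j$ for the coefficient of $z^j$ in a series $w$. Take vector series
\[
\zeta_0=\sum_{j\in\mathbb Z}[\zeta_0]_j\,z^j,\qquad \kappa_k=\sum_{j\ge1}[\kappa_k]_j\,z^j\quad(k\ge1),
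\]
whose coefficients have independent odd components. Consider the free supercommutative $\cO$-algebra on these components, the jets $v',v'',\dots$, the $f_{\al,p}$, the even times $t^{\al,p}$ and the odd times $\tau_p$, $p\ge0$. Let $\cC$ be its completion with respect to the ideals $I_N$ generated by $t^{\al,p}$, $\tau_p$ and $[\zeta_0]_{-p}$ for $p>N$. The \emph{constants} are the elements of the closed $\mathbb C$-subalgebra $\cK$ generated by the odd generators. Let $\cC_0$ be obtained from $\cC$ by setting all $\kappa_k=0$. The $\kappa_k$ serve only to cover $\hat\cA$ and $\cA$, and the constructions below apply equally to $\cC_0$.

Derivations are always continuous and act on $\cO$ by the chain rule. They can be prescribed freely on the generators, provided that the images of $t^{\al,p}$, $\tau_p$, $[\zeta_0]_{-p}$ tend to zero as $p\to\infty$. We define $\pa$ on $\cC$ by $f'_{\al,p}=h_{\al,p}$ and $(t^{1,0})'=1$, letting it kill $\cK$ and the other times.

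Let $\cH$ be the space of series $w=\sum_{j\in\mathbb Z}[w]_jz^j$ with $[w]_j\in V\otimes\cC$ and $[w]_j\to0$ as $j\to-\infty$. Modulo $I_N$ these are ordinary Laurent series, so all the operations below are well defined. Let $\pi_+$ be the projection onto the space $\cH_+$ of series with only strictly positive powers of $z$, and put
\[
\omega(a,b)=\big[\langle a(-z),b(z)\rangle\big]_1,\qquad \Pi=\Theta^{-1}\pi_+\Theta .
\]
The form $\omega$ is antisymmetric on even series, and $\Theta$ preserves it by \eqref{theta}. Hence $\Pi$ is a projection onto $\cH_+$ whose image and kernel are isotropic. Note that $[\Pi w]_1=[\Theta w]_1$.

We call $\omega(e_\al z^{-p},w)=(-1)^p\langle e_\al,[w]_{p+1}\rangle$ the \emph{$(\al,p)$-coordinate} of $w$. The invariance of $\omega$ gives, for $a\in V\otimes\cC$,
\begin{equation}\label{coord}
\omega(e_\al z^{-p},z^j\Theta^{-1}a)=(-1)^{j-1}\langle\nabla h_{\al,p+1-j},a\rangle,\qquad
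\omega\big(e_\al z^{-p},\Pi(e_\be z^{-q})\big)=\Omega_{\al,p;\be,q};
\end{equation}
the second formula follows from the first and \eqref{omega}. Let $F\in\cH_+$ be the series with coordinates $f_{\al,p}$, and put
\[
T=\sum_{p\ge0}t^{\al,p}e_\al z^{-p},\qquad J=T-F .
\]
By \eqref{omega} and \eqref{coord},
\begin{equation}\label{Fx}
F'=\Pi e,\qquad J'=(1-\Pi)e,\qquad [F]_1'=v .
\end{equation}

The recursion operator will be represented by
\[
\Lambda=Dz^{-1},\qquad\text{where}\quad D=\mu+R(z)+\tfrac12-z\pa_z .
\]
The adjoints of $z^{\pm1}$, $\mu$, $R(z)$, $z\pa_z$ for $\omega$ are $-z^{\pm1}$, $-\mu$, $-R(z)$, $1-z\pa_z$. So $D$ is skew, and the adjoint of $\Lambda$ is $z^{-1}D$. Since $zD=(D+1)z$, we have $[z,\Lambda]=1$.

\begin{Lem}\label{basic}
For $w\in\cH$, a derivation $X$ of $\cC$ and a polynomial $\varphi$ we have
\begin{align}
X(\Pi w)&=z\Theta^{-1}\big(Xv\cdot[\Theta w]_0\big)+\Pi(Xw),\label{dPi}\\
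[\Theta\Lambda w]_j&=E\cdot[\Theta w]_j+(A-j)[\Theta w]_{j+1},\label{Lam}\\
\Pi\Lambda w&=\Lambda\Pi w-\Theta^{-1}A[\Theta w]_1,\label{PiLam}\\
\Pi\,\varphi(\Lambda)z\,(1-\Pi)w&=z\Theta^{-1}\big(\varphi(E)\cdot[\Theta w]_0\big).\label{top}
\end{align}
\end{Lem}

\begin{proof}
We have $X\Theta=z\,Xv\cdot\Theta$ and $(\pi_+z-z\pi_+)y=z[y]_0$, which gives \eqref{dPi}. The last equation of \eqref{theta} says that $\Theta D\Theta^{-1}=zE\cdot{}+A-z\pa_z$, which gives \eqref{Lam}. By \eqref{Lam}, the series $\Theta\Lambda\Pi w$ agrees with $\Theta\Lambda w$ in positive degrees, has constant term $A[\Theta w]_1$, and has no negative powers. This is \eqref{PiLam}. Finally, $\Theta z(1-\Pi)w$ has degree at most one, with $[\Theta w]_0$ as the coefficient of $z$. By \eqref{Lam}, each application of $\Theta\Lambda\Theta^{-1}$ keeps the degree at most one and multiplies this coefficient by $E$. This is \eqref{top}.
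\end{proof}

Define the series of constants $\zeta_k\in\cH$ by $\zeta_{k+1}=\Lambda\zeta_k+\kappa_{k+1}$. In $\cC_0$ they are simply $\zeta_k=\Lambda^k\zeta_0$.

\begin{Lem}\label{embed}
The substitution
\[
\si_k\mapsto[\Theta\zeta_k]_1,\qquad \Phi^k_{\al,p}\mapsto\omega(e_\al z^{-p},\Pi\zeta_k),
\]
which fixes $v$ and the $f_{\al,p}$, defines embeddings of differential algebras $\hat\cA\subset\cA\subset\cC$ and $\cB\subset\cC_0$. It sends $\rho^k_{\al,p}$ to the $(\al,p-1)$-coordinate of $\kappa_{k+1}$.
\end{Lem}

\begin{proof}
We denote the variables and their images by the same letters, and put $\xi_k=[\Theta\zeta_k]_0$. By \eqref{dPi} with $X=\pa$ and \eqref{Lam} with $j=0$,
\begin{equation}\label{xi}
(\Pi\zeta_k)'=z\Theta^{-1}(v'\cdot\xi_k),\qquad \si_k'=v'\cdot\xi_k,\qquad \xi_{k+1}=E\cdot\xi_k+A\si_k .
\end{equation}
The first two equations give \eqref{prim}, by \eqref{coord}. The third one, multiplied by $v'$, gives \eqref{rec}. Next, \eqref{PiLam} yields
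\[
\kappa_{k+1}=\Pi\zeta_{k+1}-\Lambda\Pi\zeta_k+\Theta^{-1}A\si_k .
\]
The adjoint $z^{-1}D$ of $\Lambda$ sends $e_\al z^{1-p}$ to $(p-\frac12+\mu_\al)e_\al z^{-p}+\sum_rR_re_\al z^{r-p}$. Hence, by \eqref{coord}, the $(\al,p-1)$-coordinate of the right hand side is \eqref{rho}. So the homomorphisms are well defined.

By \eqref{rec} and \eqref{prim}, the algebra $\cA$ is generated over the integral domain $\cO[v',v'',\dots;f_{\al,p}]$ by the $\Phi^k_{\al,p}$ and the components of $\si_0',\si_0'',\dots$. For $\hat\cA$ we need only the $\Phi^k_{\al,p}$ with $p=0$. For $\cB$ we need only those with $k=0$, by \eqref{rho}. The images of these generators are linear forms in the odd constants. To prove injectivity it therefore suffices to show that, for each $N$, the $\Phi^k_{\al,p}$ and the components of $\si_0',\dots,\si_0^{(N+1)}$ are linearly independent modulo $I_N$ over the field of fractions of that domain. In $\cC_0$ we take $k=0$ only.

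Put $y=\Theta\zeta_0$. Then $[y]_j'=v'\cdot[y]_{j-1}$, and so
\[
\si_0^{(s)}=(v')^s\cdot[y]_{1-s}+\big(\text{a linear form in }[y]_{2-s},\dots,[y]_0\big),\qquad s\ge1 .
\]
Multiplication by $v'$ is invertible over our field, because it is the identity at $v'=e$. Also $\Theta=1+O(z)$. Thus the components of $\si_0',\dots,\si_0^{(N+1)}$ form a basis of the space of linear forms in $[\zeta_0]_{-N},\dots,[\zeta_0]_0$. Since $\Pi$ is the identity on $\cH_+$, the coordinates of $\Pi\zeta_0-\pi_+\zeta_0$ lie in this space, and for $k\ge1$ the series $\Pi\zeta_k-\kappa_k$ involves only $\zeta_0,\kappa_1,\dots,\kappa_{k-1}$. The whole system of linear forms is therefore triangular, hence independent.
\end{proof}

All the flows that we need have the following form.

\begin{Def}
An even or odd derivation $X$ of $\cC$ is \emph{admissible} if it commutes with $\pa$, preserves $\cK$, and satisfies $XT\in V[z^{-1}]$ and
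\[
XF=\Pi w_X,\qquad w_X=\ell_XJ+u_X,\qquad \ell_X=\varphi_X(\Lambda)z .
\]
Here $\varphi_X$ is a complex polynomial and $u_X\in\cH$ is a series of constants with the parity of $X$. For odd $X$ we require $\varphi_X=0$ and $XT=0$.
\end{Def}

\begin{Lem}\label{master}
Any such data $\varphi_X$, $u_X$, $XT$, $X|_\cK$ determine a unique admissible derivation, and
\begin{equation}\label{Xv}
Xv=v'\cdot[\Theta w_X]_0+\varphi_X(E).
\end{equation}
Let $X,Y$ be admissible, and put $\epsilon=-1$ if both are odd and $\epsilon=1$ otherwise. Then $[X,Y]=XY-\epsilon YX$ satisfies
\begin{equation}\label{comm}
[X,Y]F=\Pi\big(\ell_X(w_Y-YT)-\ell_Y(w_X-XT)+Xu_Y-\epsilon\,Yu_X\big).
\end{equation}
\end{Lem}

\begin{proof}
Since $v=[F]_1'$, a derivation that commutes with $\pa$ is determined by its values on $F$, $T$ and $\cK$. For the existence, define $Xv$ by \eqref{Xv} and put $Xv^{(s)}=\pa^s(Xv)$. Then $[X,\pa]$ vanishes on all generators except possibly the $f_{\al,p}$. By \eqref{Fx}, \eqref{dPi} and \eqref{top},
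\[
(XF)'=z\Theta^{-1}\big(v'\cdot[\Theta w_X]_0\big)+\Pi\ell_X(1-\Pi)e=z\Theta^{-1}Xv=X(\Pi e)=X(F'),
\]
so it vanishes on these as well.

Now apply \eqref{dPi} to $YF=\Pi w_Y$, insert \eqref{Xv}, and rewrite the term with $\varphi_X(E)$ by \eqref{top}:
\[
XYF=z\Theta^{-1}\big(v'\cdot[\Theta w_X]_0\cdot[\Theta w_Y]_0\big)+\Pi\big(\ell_X(1-\Pi)w_Y+\ell_Y(XT-\Pi w_X)+Xu_Y\big).
\]
The first term cancels in $[X,Y]F$, because the product is supercommutative. So do the terms $\ell_X\Pi w_Y$ and $\ell_Y\Pi w_X$, since $\ell_X=\ell_Y=0$ when $\epsilon=-1$. What remains is \eqref{comm}.
\end{proof}

\section{The super tau-cover and its Virasoro symmetries}\label{sec4}

We now apply Lemma \ref{master} to three families of data. The first two define the admissible derivations
\begin{align*}
X&=\diff{}{t^{\al,p}}:&&\varphi_X=0,\quad u_X=XT=e_\al z^{-p},\quad X|_\cK=0;\\
X&=\diff{}{\tau_k}:&&\varphi_X=0,\quad u_X=\zeta_k,\quad XT=0,\quad X\tau_l=\delta_{kl},\quad X\zeta_0=X\kappa_l=0 .
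\end{align*}
They act on $\cC$ and on $\cC_0$, and $\pa/\pa t^{1,0}=\pa$ by \eqref{Fx}. Commutativity is always meant in the graded sense.

\begin{Th}[The super extension and the super tau-cover]\label{main1}
Let $M$ be any Frobenius manifold. The equations
\begin{align}
&\diff{v}{t^{\be,q}}=\nabla h_{\be,q}\cdot v',\qquad \diff{\si_k}{t^{\be,q}}=\nabla h_{\be,q}\cdot\si_k',\qquad \diff{v}{\tau_m}=\si_m',\label{f1}\\
&\diff{\si_k}{\tau_m}=-\diff{\si_m}{\tau_k}=\sum_{i=0}^{m-k-1}A\si_{k+i}\cdot\si'_{m-i-1},\qquad k\le m,\label{f2}
\end{align}
define derivations of $\hat\cA$ that commute with $\pa$ and with each other. Together with
\begin{equation}\label{f3}
\begin{aligned}
\diff{f_{\al,p}}{t^{\be,q}}&=\Omega_{\al,p;\be,q},&\qquad \diff{f_{\al,p}}{\tau_m}&=\Phi^m_{\al,p},\\
\diff{\Phi^k_{\al,p}}{t^{\be,q}}&=\diff{\Omega_{\al,p;\be,q}}{\tau_k},&\qquad
\diff{\Phi^k_{\al,p}}{\tau_m}&=\Big\langle\nabla h_{\al,p},\diff{\si_k}{\tau_m}\Big\rangle,
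\end{aligned}
\end{equation}
they define such derivations of $\cA$ and of $\cB$.
\end{Th}

These are the equations of \cite[Theorems 3.5 and 4.3]{LWZ}. Indeed, multiplication by $\nabla h_{\be,q}$ is the Hessian of $h_{\be,q+1}$, and $\langle e_\al,A\si_k\cdot\si_l'\rangle=\Gamma_\al^{\ga\be}\si_{\be,k}\si'_{\ga,l}$.

\begin{proof}
Let $X,Y$ be two of the admissible derivations just defined. Their commutator vanishes on $T$ and $\cK$, and every term in \eqref{comm} is zero. Hence they commute. By Lemma \ref{embed} it remains to check that they satisfy \eqref{f1}--\eqref{f3}, for then they preserve the subalgebras $\hat\cA,\cA\subset\cC$ and $\cB\subset\cC_0$.

The equations for $v$ are \eqref{Xv}, and those for $f_{\al,p}$ are the coordinates of $XF=\Pi u_X$. Since $X\zeta_k=0$, formula \eqref{dPi} gives
\[
X\si_k=Xv\cdot\xi_k,\qquad X(\Pi\zeta_k)=z\Theta^{-1}X\si_k .
\]
The first formula and $\si_k'=v'\cdot\xi_k$ give the second equation of \eqref{f1}. The second formula and \eqref{coord} give the last equation of \eqref{f3}. The equation for $\pa\Phi^k_{\al,p}/\pa t^{\be,q}$ says that $\pa/\pa t^{\be,q}$ and $\pa/\pa\tau_k$ commute on $f_{\al,p}$.

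Finally, $\pa\si_k/\pa\tau_m=v'\cdot\xi_m\cdot\xi_k$, which is antisymmetric in $k,m$. For $k<m$, the last equation of \eqref{xi} gives
\[
\sum_{a=k}^{m-1}A\si_a\cdot\xi_{m+k-1-a}=\sum_{a=k+1}^{m}\xi_a\cdot\xi_{m+k-a}-E\cdot\sum_{a=k}^{m-1}\xi_a\cdot\xi_{m+k-1-a}=\xi_m\cdot\xi_k,
\]
because all the other terms cancel in pairs or are squares of odd vectors. Multiplying by $v'$ we obtain \eqref{f2}.
\end{proof}

In the non-resonant case the $\Phi^k_{\al,p}$ can be eliminated, and we recover \cite[Lemma 4.1]{LWZ}.

\begin{Cor}
If none of $-\frac12,-\frac32,\dots$ is an eigenvalue of $\mu$, then $\cB=\hat\cA[f_{\al,p}]$, and $\pa h_{\al,p}/\pa\tau_k$ belongs to $\pa\hat\cA$.
\end{Cor}

\begin{proof}
By the proof of Lemma \ref{embed}, the $\Phi^k_{\al,p}$ with $p\ge1$ generate $\cA$ freely over $\hat\cA[f_{\al,p}]$. Under our assumption \eqref{rho} is an invertible change of these generators, triangular in $p$. The new generators $\rho^k_{\al,p}$ are constants, so the quotient $\cB$ is $\hat\cA[f_{\al,p}]$. In it $\Phi^k_{\al,p}\in\hat\cA$ and $(\Phi^k_{\al,p})'=\pa h_{\al,p}/\pa\tau_k$.
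\end{proof}

We turn to the Virasoro symmetries. The even Virasoro operators are defined in \cite[Sec.\,2]{DZ1} as follows. Put $a_k=\eta^{\al\be}e_\al\,\pa/\pa t^{\be,k}$ for $k\ge0$ and $a_k=(-1)^{k+1}t^{\al,-k-1}e_\al$ for $k<0$. For $m\ge-1$ and $R=\sum_rR_r$, let
\[
P_m(\mu,R)=\Big(\exp(R\pa_y)\prod_{j=0}^m\big(y+\mu+j-\tfrac12\big)\Big)\Big|_{y=0},
\]
and let $P_{(r)}$ denote the component of a matrix $P$ on which $\operatorname{ad}\mu$ acts as $r$. Up to an additive constant, $L_m^{even}$ is the normal ordering of
\begin{equation}\label{sug}
\frac12\sum_{k,l\in\mathbb Z}(-1)^{k+1}\big\langle a_l,P_m(\mu-k,R)_{(m-1-l-k)}\,a_k\big\rangle .
\end{equation}
Let $Q_m$ be the result of replacing $\pa/\pa t^{\be,k}$ by $f_{\be,k}$ in \eqref{sug}. It is the variation of the genus zero free energy along the $m$-th even Virasoro symmetry.

\begin{Lem}\label{sugawara}
Put $\ell_m=\Lambda^{m+1}z$ for $m\ge-1$. Then $Q_m=\frac12\omega(J,\ell_mJ)$, and $\pa Q_m/\pa t^{\al,p}$ is the $(\al,p)$-coordinate of $\Pi\ell_mJ$.
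\end{Lem}

\begin{proof}
From $Dz^{-1}=z^{-1}(D+1)$ we get $\ell_m=z^{-m}\prod_{j=0}^m(D+j)$. Since $R(z)$ commutes with $\mu-z\pa_z$, Taylor's formula gives
\[
\ell_m(az^{k+1})=z^{k+1-m}\sum_r z^rP_m(\mu-k,R)_{(r)}\,a,\qquad a\in V .
\]
The replacement that defines $Q_m$ turns $a_k$ into $(-1)^{k+1}[J]_{k+1}$. Hence
\[
Q_m=\frac12\sum_l(-1)^{l+1}\big\langle[J]_{l+1},[\ell_mJ]_{-l}\big\rangle=\frac12\,\omega(J,\ell_mJ).
\]
The operator $\ell_m$ is skew, since it is either $z$ or the palindromic product $Dz^{-1}D\cdots z^{-1}D$ of $2m+1$ skew operators. Also $\pa J/\pa t^{\al,p}=(1-\Pi)e_\al z^{-p}$. As the image and the kernel of $\Pi$ are isotropic,
\[
\diff{Q_m}{t^{\al,p}}=\omega\big((1-\Pi)e_\al z^{-p},\ell_mJ\big)=\omega(e_\al z^{-p},\Pi\ell_mJ).\qedhere
\]
\end{proof}

The Virasoro flows depend on infinitely many times. Let $\bar\cB$ be the completion of $\cB[t^{\al,p},\tau_p]$ with respect to the ideals generated by the times with $p>N$. Applying Lemma \ref{embed} to the coefficient of each monomial in the times, we have $\bar\cB\subset\cC_0$.

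\begin{Th}[Virasoro symmetries]\label{main2}
Let $M$ be any Frobenius manifold and let $c_0\in\mathbb C$. Let $m$ run over the integers $m\ge0$ if $c_0\ne0$, and over the integers $m\ge-1$ if $c_0=0$. The equations
\begin{equation}\label{vir}
\begin{gathered}
\diff{f_{\al,p}}{s_m}=\diff{Q_m}{t^{\al,p}}+\sum_{k\ge0}(k+c_0)\,\tau_k\Phi^{k+m}_{\al,p},\\
\diff{v^\al}{s_m}=\eta^{\al\be}\Big(\diff{f_{\be,0}}{s_m}\Big)',\qquad
\diff{\Phi^k_{\al,p}}{s_m}=\diff{}{\tau_k}\diff{f_{\al,p}}{s_m}
\end{gathered}
\end{equation}
define derivations of $\bar\cB$ that kill the times. They commute with all the flows $\pa/\pa t^{\al,p}$ and $\pa/\pa\tau_k$, and
\[
\Big[\diff{}{s_k},\diff{}{s_m}\Big]=(m-k)\diff{}{s_{k+m}} .
\]
\end{Th}

Here and in the proof, a term with a negative index occurs only with coefficient zero, and is omitted. The equation for $\si_{\al,k}$ is the case $p=0$ of the last equation in \eqref{vir}.

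\begin{proof}
We work in $\cC_0$, where $\zeta_k=\Lambda^k\zeta_0$. Put $G_m=c_0\Lambda^m-\ell_m$. From $[z,\Lambda]=1$ we get
\begin{equation}\label{weyl}
[\ell_m,\Lambda^k]=k\Lambda^{k+m},\qquad [\ell_k,\ell_m]=(m-k)\ell_{k+m},\qquad [G_m,G_k]=(m-k)G_{k+m}.
\end{equation}
Let $S_m$ be the even admissible derivation with
\[
w_{S_m}=\ell_mJ+u_m,\qquad u_m=\sum_{j\ge0}(j+c_0)\tau_j\zeta_{j+m},\qquad S_mT=0,\qquad S_m\tau_j=0,\qquad S_m\zeta_0=G_m\zeta_0 .
\]
It is continuous because $G_m$ shifts the powers of $z$ by bounded amounts. The first relation of \eqref{weyl} gives
\begin{equation}\label{key}
(\ell_m+S_m)\zeta_k=(k+c_0)\zeta_{k+m}=\diff{u_m}{\tau_k}.
\end{equation}

We apply \eqref{comm} three times. For $X=S_m$ and $Y=\pa/\pa t^{\al,p}$ all of its terms vanish, since $w_Y=YT$. Next, \eqref{key} gives
\[
\Big[S_m,\diff{}{\tau_k}\Big]F=\Pi\Big((\ell_m+S_m)\zeta_k-\diff{u_m}{\tau_k}\Big)=0 .
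\]
Finally, for $k\ne m$ it gives $(\ell_k+S_k)u_m=\sum_j(j+c_0)(j+m+c_0)\tau_j\zeta_{j+k+m}$, whence
\[
[S_k,S_m]F=\Pi\big([\ell_k,\ell_m]J+(\ell_k+S_k)u_m-(\ell_m+S_m)u_k\big)=(m-k)S_{k+m}F .
\]
On the times and on $\zeta_0$ the three commutation relations are immediate, except for
\[
[S_k,S_m]\zeta_0=[G_m,G_k]\zeta_0=(m-k)S_{k+m}\zeta_0,
\]
which is \eqref{weyl}. Since all these derivations commute with $\pa$, the relations hold on $\cC_0$.

By Lemma \ref{sugawara}, the coordinates of $S_mF=\Pi\ell_mJ+\Pi u_m$ give the first equation of \eqref{vir}. The other two follow because $S_m$ commutes with $\pa$ and $\pa/\pa\tau_k$. The right hand sides of \eqref{vir} lie in $\bar\cB$. So $S_m$ restricts to $\bar\cB$, and its restriction is the required derivation $\pa/\pa s_m$.
\end{proof}

There remains the case $m=-1$, $c_0\ne0$. The sum in \eqref{vir} then contains the undefined term $c_0\tau_0\Phi^{-1}_{\al,p}$, which is left out in \cite[Example 4.2]{LWZ}. The following statement shows that Theorem \ref{main2} cannot be extended in this way.

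\begin{Prop}
Let $m=-1$ and omit the term $k=0$ in the sum in \eqref{vir}. If the resulting equations define a derivation of $\bar\cB$ that commutes with $\pa$, then $c_0=0$.
\end{Prop}

\begin{proof}
Let $Y$ be the difference between this derivation and the one with $c_0=0$. Then $Yf_{\al,0}=c_0\sum_{k\ge1}\tau_k\si_{\al,k-1}$. After setting the odd times to zero we therefore have $Yv=Y\si_0=0$ and $Y\si_1=c_0\si_0$. Applying $Y$ to \eqref{rec} with $k=0$ gives $c_0\si_0'=0$. But $\si_0'=v'\cdot\xi_0\ne0$.
\end{proof}

\begin{Ex}
For the dispersionless KdV hierarchy, $n=1$, $\mu=R=0$ and $\Theta=\exp(vz)$. Thus $\Lambda z^{-p}=(p+\frac32)z^{-p-1}$. Writing $\zeta_0=\sum_{j\in\mathbb Z}\theta_jz^{1-j}$, we find in $\cC_0$
\[
\si_0=\sum_{j\ge0}\theta_j\frac{v^j}{j!},\qquad
\si_k=\sum_{j\ge0}\Big(j-\frac12\Big)\Big(j-\frac32\Big)\cdots\Big(j-k+\frac12\Big)\theta_{j-k}\frac{v^j}{j!}.
\]
So $\si_0$ is a generic odd function of $v$, and the odd flow $\pa v/\pa\tau_0=\si_0'$ is the combination $\sum_{p\ge0}\theta_{p+1}\,\pa v/\pa t^{1,p}$ of the even ones.
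\end{Ex}

\section{Conclusion}\label{sec5}

Theorems \ref{main1} and \ref{main2} give the super tau-cover of the principal hierarchy and its Virasoro symmetries for every Frobenius manifold, in the full range of $c_0$ and $m$ in which the symmetries exist. The proof rests on the embedding of Lemma \ref{embed}, the commutator formula \eqref{comm} and the relation $[z,\Lambda]=1$. Setting all odd variables to zero recovers the Virasoro symmetries of the ordinary tau-cover found in \cite{DZ1}.

We have not treated dispersive deformations, such as the KdV example of \cite[Sec.\,5]{LWZ} or the hierarchies of \cite{LWZ2}. It would be interesting to know whether their odd flows have a similar faithful realization by odd constants, and whether this shortens the arguments of \cite{LWZ2}.

\end{document}
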